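\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{context}[theorem]{Context}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\nonN}{{\rm non(null)}}
\newcommand{\covM}{{\rm cov(meagre)}}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\rest}{{\restriction}}
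\newenvironment{PROOF}[1]
 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{\rm #1}$}}
 {\end{proof}}

\begin{document}

\title{Large continuum without oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the consistency theorems of Shelah's paper
\emph{Large continuum, oracles}: $\MA_{<\lambda}$ and
$2^{\aleph_0}=\lambda^+$ can hold together with
$(\kappa,\lambda)$-peculiar cuts and with positive $\lambda$-sequences
for all Suslin c.c.c.\ forcing notions. An ordinary finite support
iteration replaces the approximations, the games and the preparatory
forcing. The continuum can be any $\theta=\theta^{<\lambda}\ge\lambda$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Suppose that $\lambda=\lambda^{<\lambda}>\aleph_2$ is regular, that
$2^\lambda=\lambda^+$, and that $\mu^{\aleph_0}<\lambda$ for all
$\mu<\lambda$. Theorem 5.1 of Shelah \cite{Sh895} provides a forcing
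$\bbP^*$ of cardinality $\lambda^+$ which adds no $\lambda$-sequences,
followed by a c.c.c.\ forcing, with the following effect. The continuum
is $\lambda^+$, $\MA_{<\lambda}$ holds, and
$\gp=\gt=\gb=\gd=\nonN=\lambda$. There is a $(\kappa,\lambda)$-peculiar
cut for each regular $\kappa\in(\aleph_1,\lambda)$. Each Suslin c.c.c.\
forcing with a parameter in $\bV$ has a positive $\lambda$-sequence.
The other theorem of that paper, 2.5, is the part concerning the
continuum, $\MA_{<\lambda}$, $\gp$ and a single cut.

We prove the following; the terms are defined in \ref{cut} and
\ref{suslin}.

\begin{theorem}\label{main}
Let $\lambda$ be regular and uncountable, and let
$\theta=\theta^{<\lambda}\ge\lambda$. Some c.c.c.\ forcing $\bbP$ of
cardinality $\theta$ forces:
\begin{enumerate}
\item[$(a)$] $2^{\aleph_0}=\theta$ and $\MA_{<\lambda}$;
\item[$(b)$] if $\bbQ$ is a Suslin c.c.c.\ forcing, defined from any real
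of the extension, and $\dot\eta$ is a $\bbQ$-name of a real, then some
sequence $\langle\nu_\alpha:\alpha<\lambda\rangle$ is
$(\bbQ,\dot\eta)$-positive;
\item[$(c)$] $\gp=\gt=\gb=\gd=\nonN=\covM=\lambda$;
\item[$(d)$] for each regular $\kappa<\lambda$ other than $\aleph_1$ there
is a $(\kappa,\lambda)$-peculiar cut, and in fact every $<^*$-decreasing
$\kappa$-sequence in $\baire$ is the first half of such a cut.
\end{enumerate}
\end{theorem}

\begin{remark}
1) To obtain the theorems of \cite{Sh895}, take $\theta=\lambda^+$, which
is allowed because
$(\lambda^+)^{<\lambda}=\lambda^+\cdot\lambda^{<\lambda}=\lambda^+$. Let
$\bbP^*$ be a trivial forcing of cardinality $\lambda^+$, say the linear
order $\lambda^+$, and follow it by $\bbP$. The assumptions on $2^\lambda$
and $\mu^{\aleph_0}$ are not needed.

\noindent
2) The printed statement of \cite[2.5]{Sh895} admits $\kappa=\aleph_1$,
although its proof assumes $\kappa\ge\aleph_2$ (see \cite[4.2]{Sh895}).
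For $\kappa=\aleph_1$ the statement is false, by \cite[2.3]{Sh885}. We
include a proof of this in \S5. So clause (d) covers every $\kappa$ for
which the statement is true.

\noindent
3) Both theorems are proved in \cite{Sh895} through a theory of
approximations, developed in \S1 there. We bypass that theory, and we
quote no result of \cite{Sh895} in our proofs.
\end{remark}

\begin{discussion}
1) In \cite{Sh895} the $\lambda$ generic reals which witness a cut, or
positivity, are introduced early. Then $\lambda^+$ further steps are
inserted underneath them, and winning strategies in a game keep the reals
generic meanwhile. We exchange the two directions. There are $\lambda$
rounds of length $\theta$, and a witness is only required to be generic
over the rounds already completed. So there is nothing to preserve.
Moreover, each round tries all definable forcing notions, so the
iteration does not depend on the applications.

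\noindent
2) The ingredients are known. Forcing with a candidate only if it is
still c.c.c.\ goes back to Solovay and Tennenbaum \cite{ST}. Iterations
of small cofinality with a large continuum are a standard tool for
cardinal invariants; see Brendle \cite{Br}, and Mej\'{\i}a \cite[\S3]{Me},
where single steps have the size of the continuum. Kostana and Shelah
\cite{KS} combine Martin's Axiom below $\lambda$ and a large continuum
with a $\lambda$-chain of models as in \ref{basic}(2). In particular, we
claim no novelty for clauses (a) and (c) on their own.

\noindent
3) The forcing in \S2 is a form of the usual forcing for filling a gap
(see \cite{Sc}). It is a mirror image, without stems, of
\cite[3.1]{Sh895}. The idea of its c.c.c.\ proof, and that of using
successive generics as the long side of the cut, come from
\cite[\S3, \S4]{Sh895}. What we add is the reduction of the whole theorem
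to the criterion \ref{iter}.
\end{discussion}

\begin{convention}
Stronger conditions are larger. Directed sets are non-empty. For members
of $\baire$, the symbols $\le$, $\max$, $\min$ are meant pointwise, and
$\le^*$, $<^*$ allow finitely many exceptions. We write $\cH(\lambda)$ for
the family of sets hereditarily of cardinality $<\lambda$. ``For large
$\alpha$'' means for all $\alpha$ in some end segment of $\lambda$. Since
$\lambda$ is regular, fewer than $\lambda$ statements which each hold for
large $\alpha$ hold simultaneously for large $\alpha$.
\end{convention}

We use the following textbook facts; see \cite[II, VIII]{Ku}, \cite{BJ}
and \cite{Bl}.

\begin{fact}\label{facts}
1) Assume $\theta^{\aleph_0}=\theta$. A finite support iteration of length
$\le\theta$, whose iterands are forced to be c.c.c.\ and of cardinality
$\le\theta$, is c.c.c.\ and has a dense subset of cardinality
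$\le\theta$. We identify it with that subset.

\noindent
2) If $\lambda$ is regular and uncountable, then each bounded subset of
$\lambda$ added by a finite support c.c.c.\ iteration of length $\lambda$
is added by a proper initial segment.

\noindent
3) $\MA_{<\lambda}$ says that for any c.c.c.\ forcing, any fewer than
$\lambda$ dense subsets are met by one directed set. It suffices to check
this for forcing notions of cardinality $<\lambda$. It implies that
$\gp$, $\nonN$ and $\covM$ are $\ge\lambda$.

\noindent
4) $\gp\le\gt\le\gb\le\gd$ and $\covM\le\gd$.

\noindent
5) $\Sigma^1_1$ statements are absolute between transitive models of ZFC
containing their parameters.
\end{fact}

\section{The iteration theorem}

\begin{context}
In \S1--\S4, $\lambda$ and $\theta$ are as in \ref{main}.
\end{context}

\begin{definition}\label{def}
Let $\langle\bbP_\alpha,\dot\bbR_\beta:\alpha\le\lambda,\
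\beta<\lambda\rangle$ be the following finite support iteration. We write
$\bV_\alpha$ for the extension by $\bbP_\alpha$, and
$\bbP=\bbP_\lambda$. Work in $\bV_\alpha$, where $\alpha<\lambda$.
\begin{enumerate}
\item[$(a)$] Let $\bbQ_0$ be the forcing which adds $\theta$ Cohen reals.
Let $\langle\bbQ_\xi:0<\xi<\theta\rangle$ list, possibly with repetitions,
all forcing notions whose set of conditions and order are definable with
parameters over $(\cH(\lambda),\in)$.
\item[$(b)$] Let $\bbR_\alpha$ be the finite support iteration of length
$\theta$ whose $\xi$-th iterand is $\bbQ_\xi$ if $\bbQ_\xi$ is c.c.c.\ in
the model reached at that point, and is trivial otherwise.
\end{enumerate}
In (b), $\bbQ_\xi$ is the fixed member of $\bV_\alpha$ chosen in (a); its
definition is not reinterpreted. A weakest condition is adjoined to it if
necessary.
\end{definition}

\begin{observation}\label{basic}
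1) The iteration is well defined, $\bbP$ is c.c.c.\ of cardinality
$\theta$, and $2^{\aleph_0}=\theta$ in $\bV_\lambda$.

\noindent
2) Each member of $\cH(\lambda)^{\bV_\lambda}$ belongs to
$\cH(\lambda)^{\bV_\alpha}$ for large $\alpha$.
\end{observation}

\begin{PROOF}{\ref{basic}}
1) We show by induction that $\bbP_\alpha$ is c.c.c.\ of cardinality
$\le\theta$. Given this for $\alpha$, counting nice names shows that
$\bV_\alpha$ satisfies $\theta^{<\lambda}=\theta$, and hence
$|\cH(\lambda)|=2^{<\lambda}\le\theta$. So the list in \ref{def}(a) exists,
and its members have cardinality $\le\theta$. By \ref{facts}(1),
$\bbR_\alpha$ is c.c.c.\ of cardinality $\le\theta$, and the same fact
continues the induction. For $\alpha=\lambda$ the count gives
$2^{\aleph_0}\le\theta$. The Cohen forcing gives
$2^{\aleph_0}\ge\theta$ and $|\bbP|\ge\theta$.

\noindent
2) Such a set is coded by a bounded subset of $\lambda$, so
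\ref{facts}(2) applies.
\end{PROOF}

\begin{definition}\label{capt}
Let $\bbQ$ be a forcing notion in $\bV_\lambda$.

\noindent
1) A sequence $\langle G_\alpha:\alpha<\lambda\rangle$ of directed subsets
of $\bbQ$ is \emph{eventually generic} when each dense subset of $\bbQ$
meets $G_\alpha$ for large $\alpha$.

\noindent
2) $\bbQ$ is \emph{captured} when $\bbQ\subseteq\cH(\lambda)$ and, for
large $\alpha$:
\begin{enumerate}
\item[$(a)$] $\bbQ\cap\bV_\alpha$ and the order it inherits are definable
with parameters over $(\cH(\lambda)^{\bV_\alpha},\in)$;
\item[$(b)$] two members of $\bbQ\cap\bV_\alpha$ which are compatible in
$\bbQ$ are compatible in $\bbQ\cap\bV_\alpha$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{iter}
In $\bV_\lambda$, every captured c.c.c.\ forcing notion $\bbQ$ has an
eventually generic sequence.
\end{theorem}

\begin{PROOF}{\ref{iter}}
Let $\alpha$ be large. By \ref{capt}(2)(a), $\bbQ\cap\bV_\alpha$ occurs in
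the list made in $\bV_\alpha$. By \ref{capt}(2)(b), its antichains are
antichains of $\bbQ$, so it is c.c.c.\ in $\bV_\lambda$. Since $\aleph_1$
is preserved, it was also c.c.c.\ when its turn came. So we forced with
it, and there is a directed $G_\alpha\subseteq\bbQ\cap\bV_\alpha$ which is
generic over $\bV_\alpha$. For the remaining $\alpha$, let $G_\alpha$ be
any singleton.

Given a dense $D\subseteq\bbQ$, choose a maximal antichain $A$ of $\bbQ$
inside $D$. It is countable, so $A\in\cH(\lambda)$. For large $\alpha$ we
have $A\in\bV_\alpha$ by \ref{basic}(2), and then $A$ is a maximal
antichain of $\bbQ\cap\bV_\alpha$ by \ref{capt}(2)(b). So $G_\alpha$ meets
$A$.
\end{PROOF}

From here to the end of \S4 we work in $\bV_\lambda$.

\section{Peculiar cuts and a forcing with intervals}

\begin{definition}\label{cut}
Let $\kappa$ be an infinite regular cardinal and let
$\bar f=\langle f_i:i<\kappa\rangle$ be $<^*$-decreasing in $\baire$.

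\noindent
1) Put
\[
L=\{a\in\baire:(\forall i<\kappa)\ a\le^*f_i\},\qquad
U=\{b\in\baire:(\exists i<\kappa)\ f_i\le^*b\}.
\]
2) Following \cite{Sh885}, we call
$(\bar f,\langle f^\varepsilon:\varepsilon<\lambda\rangle)$ a
\emph{$(\kappa,\lambda)$-peculiar cut} when:
\begin{enumerate}
\item[$(a)$] $\langle f^\varepsilon:\varepsilon<\lambda\rangle$ is
$<^*$-increasing in $\baire$, and $f^\varepsilon<^*f_i$ for all
$\varepsilon,i$;
\item[$(b)$] each member of $L$ is $\le^*$ some $f^\varepsilon$;
\item[$(c)$] each $\le^*$-upper bound of
$\{f^\varepsilon:\varepsilon<\lambda\}$ in $\baire$ lies in $U$.
\end{enumerate}
3) Let $\bbQ_{\bar f}=\{(a,b)\in L\times U:a\le b\}$, where $(a',b')$
extends $(a,b)$ when $a\le a'\le b'\le b$. We think of $(a,b)$ as the
interval $\{x\in\baire:a\le x\le b\}$.
\end{definition}

The set $L$ is closed under $\max$ and $\le^*$-downwards, and $U$ is
closed under $\min$ and $\le^*$-upwards. Every member of $L$ is $\le^*$
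every member of $U$. Also $a\in L$ implies $a+1\in L$, because
$a\le^*f_{i+1}<^*f_i$ for all $i$.

\begin{claim}\label{ccc}
If $\kappa<\lambda$ and $\kappa\ne\aleph_1$, then $\bbQ_{\bar f}$ is
captured and c.c.c.
\end{claim}

\begin{PROOF}{\ref{ccc}}
Two conditions $(a,b)$ and $(a',b')$ are compatible exactly when the
intervals share a point, and then $(\max(a,a'),\min(b,b'))$ extends both.
This gives \ref{capt}(2)(b). For large $\alpha$ we have
$\bar f\in\cH(\lambda)^{\bV_\alpha}$, and the definition of
$\bbQ_{\bar f}$ from $\bar f$ is absolute. This gives \ref{capt}(2)(a).

Let conditions $(a_\xi,b_\xi)$ be given for $\xi<\omega_1$. As $\kappa$ is
regular and not $\aleph_1$, a single $i<\kappa$ satisfies
$f_i\le^*b_\xi$ for uncountably many $\xi$. For these $\xi$ we have
$a_\xi\le^*f_i\le^*b_\xi$, so the interval contains a finite modification
of $f_i$. There are only countably many such modifications, so two of the
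intervals share a point.
\end{PROOF}

\begin{claim}\label{getcut}
If $\kappa<\lambda$ and $\bbQ_{\bar f}$ has an eventually generic sequence
$\langle G_\alpha:\alpha<\lambda\rangle$, then $\bar f$ is the first half
of a $(\kappa,\lambda)$-peculiar cut.
\end{claim}

\begin{PROOF}{\ref{getcut}}
Let $g_\alpha(n)=\max\{a(n):(a,b)\in G_\alpha\}$. Since $G_\alpha$ is
directed, the maximum exists, and $a\le g_\alpha\le b$ for all
$(a,b)\in G_\alpha$. We make three density arguments.
\begin{enumerate}
\item[$(*)_1$] $g_\alpha\in L$ for large $\alpha$.
\end{enumerate}
Fix $i<\kappa$. Any $(a,b)$ extends to $(a,\min(b,\max(a,f_i)))$, whose
upper end is $\le^*f_i$. So $g_\alpha\le^*f_i$ for large $\alpha$. Now use
$\kappa<\lambda$.
\begin{enumerate}
\item[$(*)_2$] If $c\in L$, then $c<^*g_\alpha$ for large $\alpha$.
\end{enumerate}
Any $(a,b)$ extends to $(\max(a,\min(b,c+1)),b)$. Its lower end is
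$\ge^*c+1$, because $c+1\le^*b$.
\begin{enumerate}
\item[$(*)_3$] If $h\in\baire\setminus U$, then $g_\alpha\not\le^*h$ for
large $\alpha$.
\end{enumerate}
Given $(a,b)$ and $m<\omega$, we have $b\not\le^*h$, so $b(n)>h(n)$ for
some $n\ge m$. Raising $a(n)$ to $b(n)$ gives an extension. So for each
$m$ the conditions with $a(n)>h(n)$ for some $n\ge m$ form a dense set,
and for large $\alpha$ the set $G_\alpha$ meets all these dense sets.

By $(*)_1$ and $(*)_2$, choose recursively an increasing sequence
$\langle\alpha(\varepsilon):\varepsilon<\lambda\rangle$ in $\lambda$ such
that the functions $f^\varepsilon=g_{\alpha(\varepsilon)}$ lie in $L$ and
are $<^*$-increasing. Then $f^\varepsilon\le^*f_{i+1}<^*f_i$, so
\ref{cut}(2)(a) holds. The ordinals $\alpha(\varepsilon)$ are cofinal in
$\lambda$, so $(*)_2$ gives \ref{cut}(2)(b) and $(*)_3$ gives
\ref{cut}(2)(c).
\end{PROOF}

\begin{remark}
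The cuts built in \cite[\S4]{Sh895} have the opposite orientation, with
the side of length $\kappa$ increasing. The difference is immaterial. The
map $g\mapsto\max(f_0-g,0)$ is an involution modulo finite on
$\{g:g\le^*f_0\}$, and it reverses $\le^*$ and $<^*$ there. Clauses
\ref{cut}(2)(b),(c) need only be checked on this set, since $g$ can be
replaced by $\min(g,f_0)$. So the map turns a $(\kappa,\lambda)$-peculiar
cut into a $(\lambda,\kappa)$-peculiar cut.
\end{remark}

\section{Positive sequences for Suslin forcing}

\begin{definition}\label{suslin}
1) A forcing notion $\bbQ\subseteq\baire$ is \emph{Suslin} when its set of
conditions, its order and its incompatibility relation are $\Sigma^1_1$ in
a real parameter.

\noindent
2) Let $\dot\eta$ be a $\bbQ$-name of a member of $\baire$. A set of reals
is \emph{$(\bbQ,\dot\eta)$-positive} when it is contained in no Borel set
$B$ with $\Vdash_\bbQ\dot\eta\notin B$. Here $B$ is interpreted in the
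extension through its code. A sequence is positive when its range is. See
\cite{Sh630} and \cite[\S1]{KeSh}.
\end{definition}

We read ``c.c.c.''\ in $\bV_\lambda$. This includes the Suslin definitions
which are c.c.c.\ in $\bV$, because for Suslin forcing the c.c.c.\ is
absolute to forcing extensions (Judah and Shelah \cite{JS}; see also
\cite[\S3.6]{BJ}).

\begin{claim}\label{suscapt}
Every Suslin forcing notion $\bbQ$ is captured.
\end{claim}

\begin{PROOF}{\ref{suscapt}}
For large $\alpha$ the parameter lies in $\bV_\alpha$. Membership in
$\bbQ$, the order, and the existence of a common extension of two
conditions are all $\Sigma^1_1$. So both clauses of \ref{capt}(2) follow
from \ref{facts}(5).
\end{PROOF}

\begin{claim}\label{pos}
Suppose that $\bbQ$ has an eventually generic sequence
$\langle G_\alpha:\alpha<\lambda\rangle$ and that $\dot\eta$ is a
$\bbQ$-name of a member of $\baire$. Then there are reals $\nu_\alpha$
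$(\alpha<\lambda)$ such that, whenever $B$ is Borel and
$\Vdash_\bbQ\dot\eta\notin B$, we have $\nu_\alpha\notin B$ for large
$\alpha$. In particular, $\langle\nu_\alpha:\alpha<\lambda\rangle$ is
$(\bbQ,\dot\eta)$-positive.
\end{claim}

\begin{PROOF}{\ref{pos}}
Say that $G_\alpha$ forces a statement if one of its members does. Being
directed, $G_\alpha$ never forces contradictory statements. Let
$\nu_\alpha(n)=k$ if $G_\alpha$ forces $\dot\eta(n)=k$, and let
$\nu_\alpha(n)=0$ if there is no such $k$. It suffices to prove, by
induction on a Borel code for $B$:
\begin{enumerate}
\item[$(*)$] for large $\alpha$, $\nu_\alpha\in B$ if and only if
$G_\alpha$ forces $\dot\eta\in B$.
\end{enumerate}
For $B=\{x:x(n)=k\}$, use the dense set of conditions deciding
$\dot\eta(n)$. To pass from $B$ to its complement, use the dense set of
conditions deciding $\dot\eta\in B$. For $B=\bigcup_nB_n$, take $\alpha$
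large enough for all the $B_n$, and use the dense set of conditions which
force $\dot\eta\notin B$ or, for some $n$, force $\dot\eta\in B_n$.
\end{PROOF}

\section{Proof of Theorem \ref{main}}

\begin{PROOF}{\ref{main}}
Let $\bbP$ be as in \ref{def}. By \ref{basic}(1) it is c.c.c., has
cardinality $\theta$, and forces $2^{\aleph_0}=\theta$.

\medskip\noindent
\underline{Clause (a)}: A c.c.c.\ forcing of cardinality $<\lambda$ is
isomorphic to one in $\cH(\lambda)$, and this copy is captured by
\ref{basic}(2). By \ref{iter} it has an eventually generic sequence. Any
fewer than $\lambda$ dense sets are all met by $G_\alpha$ for large
$\alpha$. So $\MA_{<\lambda}$ holds.

\medskip\noindent
\underline{Clause (b)}: Combine \ref{suscapt}, \ref{iter} and \ref{pos}.

\medskip\noindent
\underline{Clause (c)}: By \ref{facts}(3),(4) we need only
$\nonN\le\lambda$ and $\gd\le\lambda$. Random forcing and Hechler forcing
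are Suslin and c.c.c., so \ref{pos} applies to their generic reals. The
random real is forced to avoid each Borel null set, so its $\nu_\alpha$'s
form a non-null set. For each $f\in\baire$, the Hechler real is forced to
avoid $\{x:f\not\le^*x\}$, so its $\nu_\alpha$'s form a dominating family.

\medskip\noindent
\underline{Clause (d)}: By \ref{ccc}, \ref{iter} and \ref{getcut}, every
$<^*$-decreasing $\kappa$-sequence is the first half of a
$(\kappa,\lambda)$-peculiar cut. To see that there is such a sequence, use
$\kappa<\gb$ to choose a $<^*$-increasing $\langle h_i:i\le\kappa\rangle$,
and let $f_i=\max(h_\kappa-h_i,0)$ for $i<\kappa$.
\end{PROOF}

\section{Why $\aleph_1$ is excluded}

This section is not used above. The claim is Shelah's
\cite[2.3]{Sh885}, and the forcing below is a variant of his.

\begin{claim}\label{one}
If $\MA_{\aleph_1}$ holds and $\lambda>\aleph_1$ is regular, then there is
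no $(\aleph_1,\lambda)$-peculiar cut.
\end{claim}

\begin{PROOF}{\ref{one}}
Suppose that $(\langle f_i:i<\omega_1\rangle,
\langle f^\varepsilon:\varepsilon<\lambda\rangle)$ is one. A condition is
a triple $p=(u,n,\langle s_i:i\in u\rangle)$ such that:
\begin{enumerate}
\item[$(a)$] $u\subseteq\omega_1$ is finite, $n<\omega$,
$s_i\in{}^n\omega$ and $s_i\le f_i\rest n$;
\item[$(b)$] if $i<j$ are in $u$, then $s_i(k)>f_j(k)$ for some $k<n$.
\end{enumerate}
Let $q$ extend $p$ when $u^p\subseteq u^q$, $n^p\le n^q$, and for all
$i,j\in u^p$ the sequence $s^q_i$ extends $s^p_i$ and is $\le f_j$ on
$[n^p,n^q)$. We can always increase $n$ by appending zeros.
\begin{enumerate}
\item[$(*)$] If $n^p=n^q$, $s^p_i=s^q_i$ for $i\in u^p\cap u^q$, and
$u^q\setminus u^p$ lies above $u^p$, then $p$ and $q$ are compatible.
\end{enumerate}
Indeed, choose $k\ge n^p$ with $f_j(k)<f_i(k)$ for all $i\in u^p$ and
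$j\in u^q\setminus u^p$. Take the union of the two conditions, and extend
all sequences to length $k+1$ by zeros, except that
$s_i(k)=\min\{f_l(k):l\in u^p\}$ for $i\in u^p\setminus u^q$. This is a
common extension, with $k$ witnessing (b) for the new pairs.

By $(*)$ and the $\Delta$-system lemma, the forcing is c.c.c. Applying
$(*)$ with $u^q$ a singleton shows that the conditions whose $u$ has a
member above a given countable ordinal are dense. So $\MA_{\aleph_1}$
yields an uncountable $X\subseteq\omega_1$ and functions $g_i\in\baire$
for $i\in X$ with these properties: $g_i\le f_i$; $g_i\le^*f_j$ for all
$j\in X$, and hence $g_i\in L$; and $g_i\not\le f_j$ for $i<j$ in $X$.

By \ref{cut}(2)(b) and $\lambda>\aleph_1$, one $\varepsilon$ satisfies
$g_i\le^*f^\varepsilon\le^*f_i$ for all $i\in X$. For uncountably many $i$
these inequalities hold from the same $m$ onwards, and $f_i\rest m$ is the
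same. Take two such indices $i<j$. Then $g_i\le f_i=f_j$ below $m$, and
$g_i\le f^\varepsilon\le f_j$ from $m$ onwards. So $g_i\le f_j$, a
contradiction.
\end{PROOF}

\end{document}
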